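\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\E}{\mathcal E}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{\bf Infinitely many positive solutions of the logarithmic scalar field equation: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Wei and Zou that the equation
\[
-\Delta u+V(x)u=u\log u^2,\qquad u\in H^1(\RN),\quad N\ge2,
\]
has a positive solution with $k$ bumps for every $k$. Here $V$ has no symmetry, is close to its limit $V_\infty$ in the uniformly local $L^{N/2}$ norm, and $V-V_\infty$ decays more slowly than $e^{-\zeta|x|^2}$. We minimize a penalized energy below a Gaussian obstacle, where it is uniformly convex, and then maximize over the centers and heights of the bumps. No nonsmooth critical point theory, Nehari constraint, Lagrange multiplier or elliptic regularity theory is needed. The proof covers every $\zeta<1/3$. In an independent last section we show that the statement is false for every $\zeta\ge1/3$.
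\end{abstract}

\section{Introduction}

Standing waves of the logarithmic Schr\"odinger equation of Bia{\l}ynicki-Birula and Mycielski \cite{BM} solve
\begin{equation}\tag{$P$}\label{P}
-\Delta u+V(x)u=u\log u^2,\qquad u\in H^1(\RN).
\end{equation}
If $V$ is a constant $V_\infty$, one solution is the Gausson $U(x)=e^{(V_\infty+N-|x|^2)/2}$. The nonlinearity has infinite slope at zero, and the energy is not even finite on all of $H^1(\RN)$. Multiplicity results have therefore relied on nonsmooth critical point theory or on approximation; see \cite{DMS} for constant potentials and \cite{SS,TZ} for periodic ones.

For power nonlinearities, Cerami, Passaseo and Solimini \cite{CPS} discovered that symmetry and periodicity can both be dispensed with. They obtained positive solutions with any number of bumps when $V$ is near a constant and tends to it slowly from above. Ao and Wei \cite{AW} gave a second proof by Lyapunov--Schmidt reduction. More recently, C.~Zhang and X.~Zhang \cite{ZZ} treated a sublinear equation, and Xinyue Zhang \cite{Z} treated a class of algebraically decaying potentials without any smallness condition. Liu, Wei and Zou \cite{LWZ} carried the method of \cite{CPS} over to \eqref{P}. Theirs is the only proof for \eqref{P} that we know, and our purpose is to give a simpler one.

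We use their notion of a bump. Fix once and for all $0<\delta<e^{(V_\infty-2)/2}$ and $R_\delta$ such that $U<\delta$ outside $B(0,R_\delta/2)$. A function $u\ge0$ \emph{has $k$ bumps} if there are points $z_1,\dots,z_k$, at mutual distances at least $3R_\delta$, such that $(u-\delta)^+$ vanishes outside $\bigcup_iB(z_i,R_\delta)$ and is nontrivial in each of these balls. Since $V$ may be unbounded, solutions are weak solutions, and positive means positive almost everywhere. For locally bounded $V$ such solutions are positive everywhere, by V\'azquez's maximum principle \cite{Va}.

\begin{theorem}\label{thm1}
Let $N\ge2$ and $0<\zeta<1/3$. Suppose that
\begin{gather}
V\in L^{N/2}_{\rm loc}(\RN),\qquad V_0:=\inf V>-\infty,\qquad \lim_{|x|\to\infty}V(x)=V_\infty\in\R,\tag{A$_1$}\label{A1}\\
\lim_{|x|\to\infty}\,(V(x)-V_\infty)\,e^{\zeta|x|^2}=+\infty.\tag{A$_2$}\label{A2}
\end{gather}
There is $\mathcal K=\mathcal K(N,\zeta,V_0,V_\infty)>0$ such that, if
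\[
\sup_{y\in\RN}|V-V_\infty|_{L^{N/2}(B(y,1))}<\mathcal K,
\]
then \eqref{P} has a positive solution with $k$ bumps for every $k\ge1$. These solutions are pairwise distinct.
\end{theorem}

The range of $\zeta$ cannot be enlarged.

\begin{theorem}\label{thm2}
Let $N\ge2$, $k>3^N+1$ and $V(x)=V_\infty+\varepsilon(1+|x|^2)e^{-|x|^2/3}$. If $\varepsilon>0$ is small enough, then \eqref{P} has no positive solution with $k$ bumps. Hence Theorem \ref{thm1} fails for every $\zeta\ge1/3$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} is \cite[Theorem 1.1]{LWZ}, without the assumption $V_0>2$ and with the range of the exponent made explicit. In the statement in \cite{LWZ}, the exponent is only required to be less than some number $\bar\eta<\sqrt{V_\infty}$. In the proof, however, it is taken to be one eighth of a decay rate that is less than $1/2$, so it is less than $1/16$; see \cite[Section 3]{LWZ}. Theorem \ref{thm2} shows that a restriction is necessary. Theorem \ref{thm1} thus covers the exponent used in \cite{LWZ} and every other exponent for which the statement is true.
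\end{remark}

\subsection{Sketch of the proof of Theorem \ref{thm1}}

\emph{Step 1.} The derivative of $s\log s^2$ is increasing on $(0,\infty)$. A lower bound for the second variation of the energy therefore needs only an \emph{upper} bound for $u$, and the singularity at $u=0$ has the good sign. Given centers $z_i$ and heights $t_i$, we keep $u$ below a sum of slightly widened Gaussians, and we add a quadratic penalty of rank $N+1$ at each center. The resulting problem is uniformly convex, with a constant independent of $k$.

\emph{Step 2.} One test function and one barrier show that the minimizer stays strictly below the obstacle.

\emph{Step 3.} We bound the cost of one more bump from above and from below. It follows that the minimum value has an interior maximum as a function of $(z_i,t_i)$.

\emph{Step 4.} At this maximum, uniform convexity forces the penalty to vanish. The minimizer then solves \eqref{P}.

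\medskip
The max-min scheme and the plan of Step 3 come from \cite{CPS,LWZ}. This includes the induction on $k$, the competitor $\max\{u,v\}$ and the cut along a slab. The simplification lies in the convex problem of Step 1. It replaces the Nehari and barycenter constraints, the compactness analysis, and the linearization by which the multipliers are removed in \cite[Sections 3--5]{LWZ}.

Several other ingredients have precedents. Reduction by partial convexity is classical, see Amann \cite{Am}. Restricting a problem and removing the restriction afterwards by a pointwise bound is in the spirit of del Pino and Felmer \cite{DF}, and a restriction on supports plays such a role in \cite{ZZ}. Maximization over heights as well as centers was used by Wang and Zhang for the $p$-Laplacian, as described in the introduction of \cite{Z}. The positivity argument adapts the logarithmic test function of Brezis and Ponce \cite{BP}.

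\subsection{Further notations}

We write $|\cdot|_2$ for the norm of $L^2(\RN)$, and $u\vee v$, $u\wedge v$ for the pointwise maximum and minimum. Integrals are over $\RN$ unless stated otherwise. We put
\[
G(x)=e^{-|x|^2/2},\quad G_y=G(\cdot-y),\quad \vt=V-V_\infty,\quad M=V_\infty-V_0,\quad [\vt]=\sup_y\int_{B(y,1)}|\vt|.
\]
Thus $\vt\ge-M$. By H\"older's inequality, it suffices to prove Theorem \ref{thm1} when $[\vt]$ is small.

\subsection{Structure of the paper}

Section \ref{S2} collects some elementary facts. Steps 1--3 are carried out in Section \ref{S3}, and Step 4 in Section \ref{S4}. Section \ref{S5} proves Theorem \ref{thm2} and plays no part in the existence proof.

\section{Preliminary results}\label{S2}

Dividing $u$ by $e^{(V_\infty+N)/2}$ turns \eqref{P} into
\begin{equation}\label{eq}
-\Delta u+\vt u=f(u),\qquad f(s)=Ns+s\log s^2 .
\end{equation}
It turns $U$ into $G$, which solves $-\Delta G=f(G)$, and it turns $\delta$ into a number $\delta_0<e^{-(N+2)/2}$. Note that $f'(s)=N+2+\log s^2$. The energy is
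\[
J(u)=\frac12\int|\nabla u|^2+(\vt+1-N-\log u^2)u^2,
\]
and $J_0$ denotes the same functional with $\vt=0$. We evaluate them only on the space $X$ of those $u\in H^1(\RN)$ that satisfy $|u|\le Ce^{-c|x|^2}$ for some $C,c>0$. By dominated convergence, $J$ is finite on $X$ and is $C^1$ along every line in $X$, with
\[
J'(u)\phi=\int\nabla u\cdot\nabla\phi+\vt u\phi-f(u)\phi .
\]
Put $c_\infty=J_0(G)=\frac12|G|_2^2$ and $s_0=e^{-(M+N+2)/2}$. Directly from the definition, and from $\log t\ge1-1/t$,
\begin{gather}
J_0(tG)=c_\infty t^2(1-\log t^2)\le c_\infty-c_\infty(t-1)^2\qquad(t>0),\label{tG}\\
J(u)\ge|u|_2^2\qquad\text{if }0\le u\le s_0.\label{small}
\end{gather}
On a unit cube, $\vt^-$ has $L^N$ norm at most $C[\vt]^{1/N}$, because $\vt^-\le M$, and $H^1$ embeds in $L^{2N/(N-1)}$. Summing over unit cubes, we get, with $C=C(N,M)$,
\begin{equation}\label{pot}
\int\vt^-\phi^2\le C[\vt]^{1/N}\|\phi\|_{H^1}^2,\qquad \int|\vt|G_y\le C[\vt].
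\end{equation}

\begin{lemma}\label{Lpsi}
There are $r>0$ and a radial function $\psi\in C_c^\infty(B(0,r))$, depending only on $N$, with the following properties. The number $m=(\psi*G)(0)$ is positive, and the matrix $D^2(\psi*G)(0)$ is invertible. Moreover, the maps
\[
\ell_y\phi=\big((\psi*\phi)(y),\nabla(\psi*\phi)(y)\big)\in\R^{N+1}
\]
satisfy
\[
\int\big(|\nabla\phi|^2+|x-y|^2\phi^2\big)+|\ell_y\phi|^2\ge\big(N+\tfrac72\big)|\phi|_2^2\qquad(\phi\in X,\ y\in\RN).
\]
\end{lemma}

\begin{proof}
We may take $y=0$. The operator $-\Delta+|x|^2$ has spectrum $N,N+2,N+4,\dots$. Its first two eigenspaces are spanned by $G$ and by the functions $x_jG$; let $\Pi_0$ and $\Pi_1$ be the projections onto them. For $\psi_0=2\pi^{-N/4}G$ in place of $\psi$ we have $|\ell_0\phi|^2=4|\Pi_0\phi|_2^2+2|\Pi_1\phi|_2^2$, so the inequality holds with $N+4$. Also, $\psi_0*G$ is a positive multiple of $e^{-|x|^2/4}$. Hence any radial $\psi\in C_c^\infty$ close enough to $\psi_0$ in $H^1$ will do.
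\end{proof}

\section{The max-min argument}\label{S3}

Since $\zeta<1/3$, we can fix $a$ and $b$ with
\begin{equation}\label{ab}
\frac{4\zeta}{1+\zeta}<a<b<1,\qquad a\big(N+\tfrac72\big)+2\log a>N+3 .
\end{equation}
There is one large parameter $\rho$, and we assume from now on that
\[
[\vt]\le e^{-\rho^2}.
\]
Unless we say otherwise, constants depend only on $N,\zeta,M$, and $o(1)$ denotes a quantity that tends to $0$ as $\rho\to\infty$, \emph{uniformly in $\vt$, in $k$ and in the configuration}. All statements are for $\rho\ge\rho_0(N,\zeta,M)$.

\subsection{The obstacle and the penalty}

Define the configuration space
\[
\E_k=\big\{p=(z_i,t_i)_{i=1}^k\in(\RN\times\R)^k:\ |z_i-z_j|\ge\rho\ \ (i\ne j),\ \ |t_i-1|\le1/\rho\big\}.
\]
For $p\in\E_k$ and $s>0$, write $G_i=G_{z_i}$, $\ell_i=\ell_{z_i}$, $d(x)=\min_i|x-z_i|$ and $W_s=s^{-1}\sum_iG_i^s$. Set
\[
K_p=\{u\in H^1(\RN):0\le u\le W_a\},\qquad P_p(u)=\frac12\sum_i|\ell_i(u-t_iG_i)|^2,\qquad I_p=J+P_p .
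\]
The points $z_i$ are $1$-separated, so $\sum_ie^{-s|x-z_i|^2/4}\le C_s$. Hence the terms of $W_s(x)$ with $|x-z_i|\ge L$ add up to at most $C_se^{-sL^2/4}$. In particular,
\begin{equation}\label{W}
W_s\le C_se^{-sd^2/4}\ \text{ in }\RN,\qquad W_a=(1+o(1))\,a^{-1}G_i^a\ \text{ in }B(z_i,\rho/4).
\end{equation}
Fix smooth functions $\chi_0,\dots,\chi_k\ge0$ with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le C\rho^{-2}$, such that for $i\ge1$ we have $\chi_i=1$ on $B(z_i,\rho/8)$ and $\chi_i=0$ outside $B(z_i,\rho/4)$.

\begin{lemma}\label{LQ}
For every $\phi\in X$,
\[
Q(\phi):=\int\big(|\nabla\phi|^2+(\vt-f'(W_a))\phi^2\big)+\sum_{i=1}^k|\ell_i\phi|^2\ \ge\ |\phi|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\phi_i=\chi_i\phi$. Then $\sum|\nabla\phi_i|^2=|\nabla\phi|^2+\phi^2\sum|\nabla\chi_i|^2$. By \eqref{pot} and $a<1$,
\[
Q(\phi)\ge\sum_{i=0}^k\int\big(a|\nabla\phi_i|^2-f'(W_a)\phi_i^2\big)+\sum_{i=1}^k|\ell_i\phi_i|^2-o(1)|\phi|_2^2 .
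\]
By \eqref{W}, we have $-f'(W_a)\ge2$ on the support of $\chi_0$. On the support of $\chi_i$, $i\ge1$, we have
\[
-f'(W_a)=a|x-z_i|^2+2\log a-N-2+o(1).
\]
By Lemma \ref{Lpsi} and \eqref{ab}, each $\phi_i$ therefore contributes at least $(1+c)|\phi_i|_2^2$, with a fixed $c>0$. It remains to sum over $i$.
\end{proof}

\subsection{Minimization below the obstacle}

Let $\alpha(p)=\inf_{K_p}I_p$.

\begin{lemma}\label{Lmin}
The infimum is attained at a unique $u_p\in K_p$, and
\begin{equation}\label{gap}
I_p(v)\ge\alpha(p)+\tfrac12|v-u_p|_2^2\qquad(v\in K_p).
\end{equation}
Moreover, for every $y\in\RN$,
\begin{equation}\label{gap0}
J_0(v)+P_{(y,1)}(v)\ge c_\infty+\tfrac12|v-G_y|_2^2\qquad(v\in K_{(y,1)}).
\end{equation}
\end{lemma}

\begin{proof}
Apart from the Dirichlet integral, all terms of $I_p$ are bounded on $K_p$, and by dominated convergence they are continuous under a.e.\ convergence in $K_p$. So a minimizer $u_p$ exists, and
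\begin{equation}\label{VI}
I_p'(u_p)(v-u_p)\ge0\qquad(v\in K_p).
\end{equation}
Since $f'$ is increasing on $(0,\infty)$,
\begin{equation}\label{mono}
(f(v)-f(u))(v-u)\le f'(W_a)(v-u)^2\qquad(u,v\in K_p).
\end{equation}
Hence $(I_p'(v)-I_p'(u))(v-u)\ge Q(v-u)\ge|v-u|_2^2$. Integrating along segments gives
\[
I_p(v)\ge I_p(u)+I_p'(u)(v-u)+\tfrac12|v-u|_2^2 .
\]
For $u=u_p$ this yields \eqref{gap} and uniqueness. We have not used \eqref{A2}, so we may also take $\vt=0$, $p=(y,1)$ and $u=G_y$. This yields \eqref{gap0}.
\end{proof}

\begin{proposition}\label{Pshape}
The minimizer $u=u_p$ satisfies
\[
{\rm(i)}\ \ |\chi_i(u-G_i)|_2=o(1)\ \ (1\le i\le k),\qquad{\rm(ii)}\ \ u\le e^{-d^2/2}+o(1),\qquad{\rm(iii)}\ \ u\le W_b .
\]
\end{proposition}

\begin{proof}
(i) Let $w=u-G_i$. Since $u-\chi_i^2w=(1-\chi_i^2)u+\chi_i^2G_i\in K_p$, \eqref{VI} gives $I_p'(u)(\chi_i^2w)\le0$. Subtracting the equation of $G_i$, we get
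\[
\int\Big(\nabla w\cdot\nabla(\chi_i^2w)+\big(\vt w+\vt G_i-f(u)+f(G_i)\big)\chi_i^2w\Big)+\ell_i\big(w+(1-t_i)G_i\big)\cdot\ell_iw\le0 .
\]
Here $\nabla w\cdot\nabla(\chi_i^2w)=|\nabla(\chi_iw)|^2-|\nabla\chi_i|^2w^2$, and $|w|\le CG_i^a$ on the support of $\chi_i$. So \eqref{mono} and \eqref{pot} give
\[
Q(\chi_iw)\le\int|\nabla\chi_i|^2w^2+C\int|\vt|G_i+C|t_i-1|=o(1),
\]
and Lemma \ref{LQ} applies.

(ii) Let $0\le\varphi\in C_c^\infty(\RN)$. For small $s>0$, the function $v=|u-s\varphi|$ belongs to $K_p$, and $J(v)=J(u-s\varphi)$. Since $|v-u|\le s\varphi$, we also have $P_p(v)\le P_p(u)+Cs\int_{\{d<r\}}\varphi$. Minimality gives $J'(u)\varphi\le C\int_{\{d<r\}}\varphi$. Therefore
\begin{equation}\label{sub}
-\Delta u\le g(u)+C\mathbf 1_{\{d<r\}},\qquad\text{where } g(s)=f(s)+Ms .
\end{equation}
In particular $-\Delta u\le C$. For $0<s\le1$ and a.e.\ $x\in B(z_i,\rho/8-1)$, the mean value inequality gives
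\[
u(x)\le\frac1{|B(x,s)|}\int_{B(x,s)}u+Cs^2\le G_i(x)+Cs+Cs^{-N/2}|\chi_i(u-G_i)|_2 .
\]
Taking first $s$ small and then $\rho$ large proves (ii) in these balls. Outside them, $u\le W_a=o(1)$.

(iii) The weights $\lambda_i=G_i^b/(bW_b)$ add up to $1$, and $\Delta G_i^b\le b^2|x-z_i|^2G_i^b$. By concavity of the logarithm,
\[
\frac{\Delta W_b}{W_b}\le2\sum_i\lambda_i\log G_i^{-b^2}\le2\log\sum_i\lambda_iG_i^{-b^2}\le2\log\frac{W_{b-b^2}}{W_b}.
\]
By \eqref{W} there is $R>r$, independent of $\rho$, such that $W_a\le s_0$ and $W_{b-b^2}\le s_0$ on $\{d\ge R\}$. On this set $-\Delta W_b\ge g(W_b)$, and both $u$ and $W_b$ take values in $[0,s_0]$, where $g$ is decreasing. On $\{d\le R\}$, (ii) gives $u\le b^{-1}e^{-d^2/2}\le W_b$. The right side of \eqref{sub} is in $L^2$, so we may test with $(u-W_b)^+\in H^1$. We obtain
\[
\int|\nabla(u-W_b)^+|^2\le\int(g(u)-g(W_b))(u-W_b)^+\le0 .\qedhere
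\]
\end{proof}

Since $a<b$, there is $\eta>0$ such that $b^{-1}G^b\le a^{-1}G_y^a$ whenever $|y|\le\eta$. So (iii) implies
\begin{equation}\label{stab}
u_p\in K_q\qquad\text{for all }p,q\in\E_k\text{ with }|p-q|\le\eta .
\end{equation}
In particular $\alpha(q)\le I_q(u_p)\to\alpha(p)$ as $q\to p$. Thus $\alpha$ is upper semicontinuous.

\subsection{Maximization over the configurations}

Let $\E_0$ consist of the empty configuration, for which $\alpha=0$ and $P=0$.

\begin{lemma}\label{Lup}
Let $k\ge0$, $p\in\E_k$, $q=(p,(y,t))\in\E_{k+1}$ and $D=\min_i|y-z_i|$, with $D=\infty$ if $k=0$. Then
\[
\alpha(q)\le\alpha(p)+c_\infty+\int|\vt|G_y^2-c_\infty(t-1)^2-e^{-(D-r-2)^2}.
\]
\end{lemma}

\begin{proof}
If $k=0$, test with $tG_y$ and use \eqref{tG}. If $k\ge1$, let $u=u_p$ and
\[
v=tG_y\min\{1,(D-r-|x-y|)^+\}.
\]
Then $u\vee v\in K_q$. This function equals $u$ on each ball $B(z_i,r)$, where $v=0$. It equals $tG_y$ on $B(y,r)$, where $u=o(1)$. Hence $P_q(u\vee v)=P_p(u)$, and
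\[
\alpha(q)\le J(u\vee v)+P_p(u)=\alpha(p)+J(v)-J(u\wedge v).
\]
We have $J(v)\le J_0(v)+\int|\vt|G_y^2$ and, since $D\ge\rho$ is large,
\[
J_0(v)-J_0(tG)\le C\int_{|x|\ge D-r-1}(1+|x|^2)G^2\le e^{-(D-r-2)^2}.
\]
By \eqref{tG}, it remains to show that $J(u\wedge v)\ge2e^{-(D-r-2)^2}$.

Choose $i$ with $|y-z_i|=D$. Let $B$ be the unit ball whose center lies on the segment $[z_i,y]$ at distance $r+4$ from $z_i$. On $B$ we have $v\ge\tau:=\frac12e^{-(D-r-3)^2/2}$. By Proposition \ref{Pshape}(i), $u\ge\frac12e^{-(r+5)^2/2}\ge\tau$ on at least half of $B$. Finally, $u\wedge v\le s_0$ everywhere, since every point is at distance at least $\rho/2$ either from $y$ or from all the $z_j$. So \eqref{small} gives $J(u\wedge v)\ge\frac12|B|\tau^2\ge2e^{-(D-r-2)^2}$.
\end{proof}

The next lemma is the only place where \eqref{A2} is used.

\begin{lemma}\label{Llow}
Let $k\ge0$ and $p\in\E_k$. Then $\alpha(p,(y,1))>\alpha(p)+c_\infty$ if $|y|$ is large enough.
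\end{lemma}

\begin{proof}
In this proof $\rho$, $p$ and $\vt$ are fixed, constants may depend on them, and $L=|y|\to\infty$. Let $q=(p,(y,1))$, $u=u_q$ and $\xi=x\cdot y/L-L/2$. Take fixed smooth functions $\omega_1,\omega_2\ge0$ of $\xi$ such that $\omega_1^2+\omega_2^2=1$, $\omega_1=0$ for $\xi\ge1$, and $\omega_2=0$ for $\xi\le-1$. Put $u_j=\omega_ju$. Then $P_q(u)=P_p(u_1)+P_{(y,1)}(u_2)$. By Proposition \ref{Pshape}(iii),
\begin{align*}
J(u_1)+J(u_2)-J(u)&=\frac12\sum_{j=1,2}\int_{|\xi|\le1}\big(|\nabla\omega_j|^2-\omega_j^2\log\omega_j^2\big)u^2\\
&\le Ce^{-b(L/2-C)^2}\le e^{-aL^2/4}.
\end{align*}
Thus $\alpha(q)\ge I_p(u_1)+I_{(y,1)}(u_2)-e^{-aL^2/4}$.

On $\{\xi\ge-1\}$ we have $|x-y|\le|x-z_i|+C$ and $|x-z_i|\ge L/2-C$. So $G_i^b/G_y^a\to0$ uniformly on this set, and (iii) gives $u_2\in K_{(y,1)}$. Also $\vt\ge e^{-\zeta|x|^2}$ on this set, by \eqref{A2}. From \eqref{gap0} we get, with some $c>0$,
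\[
I_{(y,1)}(u_2)-c_\infty\ge\frac12\int e^{-\zeta|x|^2}\big((u_2-G_y)^2+u_2^2\big)\ge\frac14\int e^{-\zeta|x|^2}G_y^2=c\,e^{-\frac{\zeta}{1+\zeta}L^2}.
\]
If $k\ge1$, then in the same way $G_y^b/G_1^a\to0$ uniformly on $\{\xi\le1\}$. So $u_1\in K_p$ and $I_p(u_1)\ge\alpha(p)$. If $k=0$, this last inequality follows from \eqref{small}. Since $\zeta/(1+\zeta)<a/4$, the lemma follows.
\end{proof}

\begin{proposition}\label{Pmax}
For every $k\ge1$, the supremum $\Lambda_k=\sup_{\E_k}\alpha$ is attained at an interior point of $\E_k$, and $\Lambda_k>\Lambda_{k-1}+c_\infty$.
\end{proposition}

\begin{proof}
We use induction, starting from $\Lambda_0=0$. Suppose that $\Lambda_{k-1}$ is attained. Then $\Lambda_k$ is finite by Lemma \ref{Lup}, and $2\gamma:=\Lambda_k-\Lambda_{k-1}-c_\infty$ is positive by Lemma \ref{Llow}. Let $p\in\E_k$ satisfy $\alpha(p)\ge\Lambda_k-\gamma$, and put $D_i=\min_{j\ne i}|z_i-z_j|$. Lemma \ref{Lup}, with $(z_i,t_i)$ as the added bump, gives
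\[
\gamma+c_\infty(t_i-1)^2+e^{-(D_i-r-2)^2}\le\int|\vt|G_i^2\qquad(1\le i\le k).
\]
The right side tends to $0$ as $|z_i|\to\infty$. So these configurations $p$ form a bounded set, and the upper semicontinuous function $\alpha$ attains its supremum. By \eqref{pot}, the right side is also at most $Ce^{-\rho^2}$. For $\rho$ large, independently of $k$, this rules out both $|t_i-1|=1/\rho$ and $D_i=\rho$.
\end{proof}

\section{Existence of solutions with any finite number of bumps}\label{S4}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Let $p$ be an interior maximum point of $\alpha$ on $\E_k$, and let $u=u_p$.

\emph{The penalty vanishes.} For $q$ near $p$, \eqref{stab} and \eqref{gap} give
\[
I_q(u_q)=\alpha(q)\le\alpha(p)\le I_p(u_q)-\tfrac12|u_q-u|_2^2 .
\]
That is, $(P_q-P_p)(u_q)\le-\frac12|u_q-u|_2^2$. On bounded subsets of $L^2$, the function $P_q-P_p$ is Lipschitz with constant $C|q-p|$, where $C$ may now depend on $k$. Therefore
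\[
P_q(u)-P_p(u)\le C|q-p|\,|u_q-u|_2-\tfrac12|u_q-u|_2^2\le\tfrac12C^2|q-p|^2 .
\]
So the smooth function $q\mapsto P_q(u)$ has zero gradient at $p$. With $h=\psi*u$, this function is
\[
(z_i,t_i)_i\ \longmapsto\ \frac12\sum_i\Big((h(z_i)-mt_i)^2+|\nabla h(z_i)|^2\Big).
\]
Differentiating in $t_i$ gives $h(z_i)=mt_i$. Differentiating in $z_i$ then gives $D^2h(z_i)\nabla h(z_i)=0$. By Proposition \ref{Pshape}(i), the matrix $D^2h(z_i)=D^2(\psi*G)(0)+o(1)$ is invertible. Hence $P_p(u)=0$.

\emph{The equation holds.} Let $\varphi\in C_c^\infty(\RN)$. Since $u\le W_b<W_a$, we have $|u+s\varphi|\in K_p$ for small $s$ of either sign. Since $P_p(u)=0$, we have $P_p(|u+s\varphi|)=O(s^2)$. So minimality gives
\[
J(u+s\varphi)=J(|u+s\varphi|)\ge J(u)-O(s^2).
\]
Thus $J'(u)\varphi=0$, and $u$ solves \eqref{eq}.

\emph{There are $k$ bumps.} Take $\rho\ge3R_\delta$ and large. By Proposition \ref{Pshape}(ii), $u<\delta_0$ on $\{d\ge R_\delta\}$. By (i) and $G(0)>\delta_0$, the function $(u-\delta_0)^+$ is nontrivial in each ball $B(z_i,R_\delta)$. The energy $J(u)=\Lambda_k$ is strictly increasing in $k$, so the solutions are distinct.

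\emph{The solution is positive.} Let $\varphi\in C_c^\infty(\RN)$ and $0<\epsilon<1/2$. The function $\varphi^2/(u+\epsilon)\in H^1$ is bounded and has compact support, so by mollification it is an admissible test function in \eqref{eq}. Using Young's inequality and $-\frac{u}{u+\epsilon}\log u\le1+|\log\epsilon|$, we find
\[
\frac12\int\varphi^2|\nabla\log(u+\epsilon)|^2\le2\int|\nabla\varphi|^2+\int\varphi^2\frac{u}{u+\epsilon}(\vt-N-\log u^2)\le C_\varphi|\log\epsilon| .
\]
As $\epsilon\to0$, the functions $\log(u+\epsilon)/\log\epsilon$ converge boundedly to $\mathbf 1_{\{u=0\}}$. By the last estimate, their gradients tend to $0$ in $L^2_{\rm loc}$. So $\mathbf 1_{\{u=0\}}$ is a.e.\ constant, and $u>0$ a.e.

The choice of $\rho$ did not depend on $k$. The theorem follows with $\mathcal K=|B(0,1)|^{2/N-1}e^{-\rho^2}$.
\end{proof}

\section{Nonexistence for faster decay}\label{S5}

This section proves Theorem \ref{thm2}. Fix $k\ge2$, and suppose that \eqref{eq} has positive solutions $u=u_n$ with $k$ bumps for
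\[
\vt=\varepsilon_n(1+|x|^2)e^{-|x|^2/3},\qquad\varepsilon_n\to0^+.
\]
We must show that $k\le3^N+1$. We omit the index $n$, pass to subsequences freely, and assume $\vt\le1$. Constants may depend on $k$ but not on $n$. By standard subcritical regularity, each $u$ is a classical solution that tends to $0$ at infinity. Note that $f$ is strictly decreasing on $[0,\delta_0]$, and $f(s)\le-2s$ there.

We use the following classification: \emph{a nonnegative, nontrivial $C^2$ solution of $-\Delta v=f(v)$ in $\RN$ that tends to $0$ at infinity is a translate of $G$.} Such a solution is positive by \cite{Va}, and for $N\ge3$ the statement is then \cite[Theorem 1.2]{DMS}. For $N=2$, apply the three-dimensional result to $v(x)e^{-x_3^2/2}$, as in \cite{YY}.

\begin{lemma}\label{Lbounds}
There are points $z_1,\dots,z_k$ with $|z_i-z_j|\to\infty$ for $i\ne j$, $\nabla u(z_i)=0$, and $u(\cdot+z_i)\to G$ locally uniformly. With $d(x)=\min_i|x-z_i|$,
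\begin{equation}\label{two}
\big|\log u+d^2/2\big|\le C(1+d).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{eq} with $G_y$ gives
\[
\int uG_y\ge\int\vt uG_y=2\int uG_y\log(u/G_y)\ge2\int(u-G_y)G_y .
\]
So $\int uG_y\le C$ for all $y$. If $\mu=\max u\ge e$, the mean value inequality gives $\mu\le Cs^{-N}+Cs^2\mu\log\mu$ for $0<s\le1$. Taking $s^{-2}=2C\log\mu$, we see that $\mu$ is bounded.

Let $z_i$ be the centers of the bumps. Then $u(\cdot+z_i)$ converges in $C^2_{\rm loc}$ to a bounded nontrivial solution $v\ge0$ of $-\Delta v=f(v)$. Outside a bounded set we have $v\le\delta_0$, hence $\Delta v\ge2v$. So $v$ tends to $0$ at infinity and is a translate of $G$. The set $\{v\ge\delta_0\}$ has diameter less than $R_\delta$, while the balls $B(z_j,R_\delta)$ are at least $R_\delta$ apart. This forces $|z_i-z_j|\to\infty$ for $j\ne i$. We now move each $z_i$ to a maximum point of $u$ in $B(z_i,R_\delta)$. Only \eqref{two} remains to be proved.

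Fix $R\ge2R_\delta$ with $e^{-R^2/2}<\delta_0/k$. Put $g_i=e^{-(|x-z_i|-R)^2/2}$ and $\overline u=\frac{\delta_0}k\sum g_i$. On $\{d\ge R\}$ we have $u\le\delta_0$ and $-\Delta g_i\ge g_i\log g_i^2$. By convexity of $s\log s$, it follows that $-\Delta\overline u\ge\overline u\log(\overline u/\delta_0)^2\ge f(\overline u)$ there. Also $u\le\overline u$ on $\{d=R\}$. Hence $u-\overline u$ has no positive maximum in $\{d\ge R\}$, which gives the upper bound.

For a large constant $A$, the function $\underline u=\delta_0e^{-|x-z_i|^2/2-A|x-z_i|}$ satisfies $-\Delta\underline u+\underline u\le f(\underline u)$ outside $B(z_i,1)$. Inside this ball, $\underline u\le u$. Hence $\underline u-u$ has no positive maximum, which gives the lower bound.
\end{proof}

Let $D_j=\min_{i\ne j}|z_i-z_j|$. We may assume that $(z_i-z_j)/|z_i-z_j|\to\sigma_{ji}$, that the ordering of the numbers $|z_j|$ does not depend on $n$, and that the quantities
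\[
|z_j|,\qquad |z_j|-D_j,\qquad |z_j|/D_j,\qquad |z_i-z_j|-D_j
\]
have limits in $[-\infty,\infty]$. Call $i\ne j$ a \emph{neighbor} of $j$ if $|z_i-z_j|-D_j$ stays bounded. The next lemma says that the potential cannot hold a distant bump whose neighbors all pull to one side.

\begin{lemma}\label{Lforce}
If $|z_j|-D_j\to+\infty$, there is no unit vector $\nu$ such that $\sigma_{ji}\cdot\nu<0$ for all neighbors $i$ of $j$.
\end{lemma}

\begin{proof}
Suppose that $\nu$ exists. Put $z=z_j$, $D=D_j$ and $y_i=z_i-z$, and move the origin to $z$. Then $\vt\le(1+|x+z|^2)e^{-|x+z|^2/3}$, and there is $c>0$ with $y_i\cdot\nu\le-cD$ for all neighbors $i$.

Call a quantity \emph{negligible} if it is $O(e^{-D^2/4-TD})$ for every $T$. We shall use the following fact. If $q(x)=s^2/4+\theta|x-x_0|^2$ with $\theta\ge1$, then $\int e^{-q+C\sqrt q}\le C'e^{-s^2/4+Cs}$, and this is negligible when $s-D\to+\infty$.

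Set $\phi=u-G$, $Z=(x\cdot\nu)G$ and
\[
E=f(u)-f(G)-f'(G)\phi=2\big(u\log(u/G)-u+G\big).
\]
Then $0\le EG\le2\phi^2$ and $E\le C(1+|x|^2)(u+G)$. The function $Z$ is odd and solves $-\Delta Z=f'(G)Z$. So testing \eqref{eq} with $Z$ gives $\int EZ=\int\vt uZ$. With $H=\{x\cdot\nu>0\}$ and $\Omega=\{x:|x|=d(x)\}$, this reads
\begin{equation}\label{force}
\int_{\RN\setminus H}E|Z|=-\int\vt uZ+\int_{H\setminus\Omega}EZ+\int_{H\cap\Omega}EZ .
\end{equation}
We show that the three terms on the right are negligible and that the left side is not.

\emph{The left side.} Choose $i$ with $|y_i|=D$, and let $A$ be a large constant. On the unit ball centered at $(D/2+A)y_i/D$ we have $x\cdot\nu\le-1$. By \eqref{two}, we also have $\log(u/G)\ge(A-1)D-C(1+D)\ge1$ there, and hence $E\ge2G$. So the left side is at least $e^{-D^2/4-CD}$.

\emph{The first term.} By \eqref{two}, $\vt u|Z|\le C\sum_ie^{-q_i+C\sqrt{q_i}}$, where
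\[
q_i=\tfrac13|x+z|^2+\tfrac12|x|^2+\tfrac12|x-y_i|^2,\qquad s_i^2:=4\min q_i=|y_i|^2+|z+y_i/2|^2 .
\]
We have $s_j=|z|$. If $i\ne j$, then either $|y_i|\ge3D/2$, or $|y_i|\ge D$ and $|z+y_i/2|\ge D/4$. In every case $s_i-D\to+\infty$.

\emph{The second term.} Where $d(x)=|x-y_i|$ with $i\ne j$, \eqref{two} gives $E|Z|\le Ce^{-q+C\sqrt q}$ with $q=|y_i|^2/4+|x-y_i/2|^2$. If $i$ is not a neighbor, then $|y_i|-D\to+\infty$. If $i$ is a neighbor, then $|x-y_i/2|\ge cD/2$ on $H$. In both cases the integral over $H$ is negligible.

\emph{The third term.} By \eqref{two}, the part where $|x|\ge D$ is negligible. It therefore suffices to show that $\sup_{H\cap\Omega}\phi^2$ is negligible. We have
\[
-\Delta\phi+\beta\phi=-\vt G,\qquad\beta=\vt-\int_0^1f'(G+s\phi)\,ds .
\]
Here $\beta\ge|x|^2-C(1+|x|)$ in $\Omega$, and $\beta\to|x|^2-N-2$ locally uniformly. Fix $\lambda>0$ and put
\[
w=e^{\lambda x\cdot\nu}\phi,\qquad\mu=\max_\Omega|w|,\qquad\kappa=\sup_{\partial\Omega}|w|+\sup_{\RN}e^{\lambda x\cdot\nu}\vt G .
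\]

We claim that $\mu=O(\kappa)$. The proof is the usual blow-up argument of reduction methods; compare \cite{AW}. If the claim fails, then $\kappa/\mu\to0$ along a subsequence. The maximum of $|w|$ is then attained in the interior of $\Omega$, at a point where $(\beta-\lambda^2)\mu\le\kappa$. This point therefore stays bounded. So $\phi/\mu$ converges in $C^1_{\rm loc}$ to some $\phi_*\ne0$ with
\[
-\Delta\phi_*+|x|^2\phi_*=(N+2)\phi_*,\qquad|\phi_*|\le e^{\lambda|x|},\qquad\nabla\phi_*(0)=0 .
\]
Testing with Hermite functions shows that, for some $\xi\in\RN$, all moments of $(\phi_*-(\xi\cdot x)G)G$ vanish. The Fourier transform of this function is entire, so $\phi_*=(\xi\cdot x)G$. But then $\xi=\nabla\phi_*(0)=0$, a contradiction.

It remains to estimate $\kappa$. First, $\sup(e^{\lambda x\cdot\nu}\vt G)^2\le C_\lambda e^{-2|z|^2/5+C_\lambda|z|}$, which is negligible. Next, every point of $\partial\Omega$ has the form $y_i/2+x'$ with $i\ne j$ and $x'\perp y_i$. At such a point \eqref{two} gives
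\[
w^2\le C_\lambda\exp\big(-|y_i|^2/4+C|y_i|+\lambda\,y_i\cdot\nu\big),
\]
with $C$ independent of $\lambda$. This is negligible if $i$ is not a neighbor, and it is $O(e^{-D^2/4-(c\lambda-C)D})$ if $i$ is a neighbor. Since $\lambda$ is arbitrary and $|\phi|\le|w|$ on $H$, the third term is negligible. This contradicts \eqref{force}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $S=\{j:|z_j|-D_j\to+\infty\}$ and $S_0=\{j:|z_j|/D_j\to\infty\}\subset S$. If $i$ is a neighbor of $j$, then $D_i\le|z_i-z_j|\le D_j+C$. In particular, all neighbors of an element of $S_0$ lie in $S_0$.

Suppose that $S_0\ne\emptyset$. Choose a unit vector $\nu$ that is orthogonal to no $\sigma_{ji}$, and choose $j\in S_0$ maximizing $z_j\cdot\nu$ along a subsequence. Then $\sigma_{ji}\cdot\nu<0$ for all neighbors $i$ of $j$, contrary to Lemma \ref{Lforce}. So $S_0=\emptyset$.

Suppose that $S\ne\emptyset$, and take $j\in S$ with $|z_j|$ largest. Every neighbor $i$ of $j$ has $|z_i|\le|z_j|$, since otherwise $i$ would belong to $S$. Hence $2(z_i-z_j)\cdot z_j\le-|z_i-z_j|^2$. For $\nu=\lim z_j/|z_j|$ this gives $\sigma_{ji}\cdot\nu\le-\frac12\lim D_j/|z_j|<0$, again contrary to Lemma \ref{Lforce}.

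Thus $S=\emptyset$, which means that $|z_i-z_j|\ge|z_j|-C$ for all $i\ne j$. At least $k-1$ of the points tend to infinity. For two of these with $|z_i|\le|z_j|$, squaring the last inequality gives
\[
\frac{z_i\cdot z_j}{|z_i||z_j|}\le\frac{|z_i|}{2|z_j|}+\frac C{|z_i|}\le\frac12+o(1).
\]
Their limiting directions are therefore at mutual distances at least $1$. The open balls of radius $1/2$ around these directions are disjoint and lie in $B(0,3/2)$. Comparing volumes gives $k-1\le3^N$.
\end{proof}

\end{document}
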